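\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{{\cal F}}
\newcommand{\M}{{\cal M}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\BZ}{\mathbb{Z}}
\def\proof{\noindent{\bf Proof\ \ }}
\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}\medskip}

\begin{document}

\title{A short proof of the Meinardus theorem\\ with multiple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Granovsky and Stark found the asymptotic numbers of weighted partitions,
selections and assemblies of size $n$ when the Dirichlet series of the weights
has several simple positive poles. We give a short, self-contained proof of
their theorem under its original hypotheses. A one-line monotonicity argument
replaces the Tauberian theorem and the estimates built on it, and one
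application of the implicit function theorem replaces the recursive expansion of
the saddle point. The proof also yields a closed formula for every coefficient
in the exponent.
\end{abstract}

\section{Statement of the theorem, history and motivation}

Our aim is to simplify the proof of the main theorem of Granovsky and Stark
\cite{GS}, which carries Meinardus' asymptotic formula over to Dirichlet series
with several poles. This section sets up the problem, states the theorem and
compares our argument with earlier ones. Section 2 contains the proof, which
uses no result of \cite{GS} or of the related papers discussed below.

Let $b_k\ge0$, $k\ge1$, be real weights whose Dirichlet series
$$D(s)=\sum_{k\ge1}b_kk^{-s},\qquad s=\sigma+\I t,$$
converges in some half-plane. Weighted partitions, selections and assemblies
have the generating functions
$\F^{(i)}(\tau)=\sum_{n\ge0}c_n^{(i)}e^{-n\tau}$, $\Re\tau>0$, given by
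\begin{gather*}
\F^{(1)}(\tau)=\prod_{k\ge1}(1-e^{-k\tau})^{-b_k},\qquad
\F^{(2)}(\tau)=\prod_{k\ge1}(1+e^{-k\tau})^{b_k},\\
\F^{(3)}(\tau)=\exp\Big(\sum_{k\ge1}b_ke^{-k\tau}\Big).
\end{gather*}
We fix $i\in\{1,2,3\}$ and usually omit the superscript. For every $\delta>0$,
Cauchy's formula gives
\begin{equation}\label{rep}
c_n=e^{n\delta}\F(\delta)\,p_n(\delta),\qquad
p_n(\delta):=\frac1{2\pi}\int_{-\pi}^{\pi}
e^{\I n\theta}\,\frac{\F(\delta+\I\theta)}{\F(\delta)}\,d\theta .
\end{equation}
This is the Khintchine representation of \cite{GSE,GS}, without truncation of
the product. When all the coefficients of $\F$ are nonnegative,
$\{p_n(\delta)\}_{n\ge0}$ is a probability distribution, but we shall not use this.

The three models differ through the following data.
$$
\begin{array}{c|c|c|c|c}
i & Z(s) & h_0 & \kappa & \M\\ \hline
1 & \zeta(s+1) & D'(0) & D(0) & 4/\log5\\
2 & (1-2^{-s})\zeta(s+1) & D(0)\log2 & 0 & 4\\
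3 & 1 & D(0) & 0 & 1
\end{array}
$$
The hypotheses are those of \cite{GS}.

\medskip
{\bf Condition $(I)$.} For some $0<C_0\le1$, the function $D$ continues
meromorphically to $\sigma\ge-C_0$. Its only singularities there are $r\ge1$
simple poles $0<\rho_1<\dots<\rho_r$, whose residues $A_1,\dots,A_r$ are
positive. We write $\rho=\rho_r$ and $\rho_0=0$.

\medskip
{\bf Condition $(II)$.} For some $C_1>0$ we have $D(s)=O(|t|^{C_1})$ as
$|t|\to\infty$, uniformly in $\sigma\ge-C_0$.

\medskip
{\bf Condition $(III)$.} Put
$$V(\delta,\theta)=\sum_{k\ge1}b_ke^{-k\delta}(1-\cos k\theta).$$
There is an $\epsilon>0$ such that, for all sufficiently small $\delta>0$,
\begin{equation}\label{III}
V(\delta,\theta)\ge\Big(1+\frac\rho2+\epsilon\Big)\M\,|\log\delta|
\end{equation}
whenever $2\pi\sqrt\delta\le|\theta|\le\pi$.

\medskip
{\bf Remark.} In \cite{GS} the last condition is written in the variable
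$\alpha=\theta/2\pi$, with $2\sin^2(\pi k\alpha)$ for $1-\cos k\theta$. It is
stated there for any $\epsilon>0$, whereas one value of $\epsilon$ is enough here.

\medskip
To state the theorem, put
$$h_l=A_l\Gamma(\rho_l)Z(\rho_l)>0\quad(1\le l\le r),\qquad
a=(\rho h_r)^{\frac1{\rho+1}},$$
and let $\lambda_1<\lambda_2<\cdots$ be the elements of the finite set
$$\Upsilon_r=\Big\{\sum_{k=0}^{r-1}d_k(\rho-\rho_k):\ d_k\in\BZ_+\Big\}
\cap(0,\rho+1],$$
where $\BZ_+=\{0,1,2,\dots\}$. The numbers $h_l$ and $\lambda_s$ are the same as
in \cite{GS}.

\begin{theorem}[Granovsky and Stark]\label{main}
Assume $(I)$--$(III)$. For each $i=1,2,3$ there are constants $H$, $P_l$ and
$K_{s,l}$ such that, as $n\to\infty$,
\begin{equation}\label{asy}
c_n\sim Hn^{-\frac{2+\rho-2\kappa}{2(\rho+1)}}
\exp\Big(\sum_{l=0}^rP_l\,n^{\frac{\rho_l}{\rho+1}}
+\sum_{l=0}^rh_l\sum_{s:\lambda_s\le\rho_l}K_{s,l}\,
n^{\frac{\rho_l-\lambda_s}{\rho+1}}\Big).
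\end{equation}
One may take
\begin{equation}\label{HP}
H=\frac{a^{1/2-\kappa}}{\sqrt{2\pi(\rho+1)}},\qquad
P_l=(1+\rho_l)h_la^{-\rho_l}.
\end{equation}
In particular, $P_r=(1+1/\rho)a>0$.
\end{theorem}

A power of $n$ can occur several times in the exponent of (\ref{asy}), so the
individual constants, which are defined implicitly in \cite{GS}, are not unique.
The Corollary in Subsection 2.2 gives the whole exponent in closed form.

\medskip
{\bf History and motivation.}
Meinardus \cite{M} treated weighted partitions with $r=1$. Granovsky, Stark and
Erlihson \cite{GSE} weakened his third condition to $(III)$ and added selections
and assemblies. Theorem~\ref{main} was proved in \cite{GS}, motivated in part by
counting problems in quantum field theory, and the method was extended to other
products in \cite{GS2}.

A second line of work, devoted to partitions, replaces $(III)$ by an arithmetic
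condition. Debruyne and Tenenbaum \cite{DT} treat one pole and weights $0$ or
$1$. Bridges, Brindle, Bringmann and Franke \cite{BBBF} allow several poles and
integer weights. Onggarbay and Yeliussizov \cite{OY} allow real weights, poles of
higher order and complex poles. These papers contain results, such as complete
asymptotic expansions, that we do not attempt to recover.

Two tasks account for most of the length of the proof in \cite{GS}, and both
reappear in the later work.

The first is to bound the integrand of (\ref{rep}) at small angles outside the
Gaussian range, where $(III)$ says nothing. In \cite{GS} the Wiener--Ikehara
theorem supplies the asymptotics of $\sum_{k\le x}b_k$, and two ranges of angles
are then treated separately, following \cite{FG}. The corresponding bounds in
\cite{DT,BBBF,OY} also rest on Tauberian theorems. We use instead the fact that
$V(\delta,\theta)$ decreases in $\delta$, so that
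$$V(\delta,\theta)\ge V(\theta,\theta),\qquad \theta\ge\delta .$$
The right side involves only the points $\theta$ and $\theta+\I\theta$. Both lie
in the sector where Meinardus' expansion of $\log\F$ holds.

The second task is to expand the saddle point in powers of $n$. The exact saddle
point equation contains the remainder of a Mellin integral. It is solved in
\cite{GS} by two recursions, and in \cite{BBBF} by developing rules for composing
and inverting asymptotic expansions. We use the saddle point of the finite sum
$n\tau+\sum_{l=1}^rh_l\tau^{-\rho_l}$. After scaling, it is an analytic function of
$r-1$ small parameters, and the required expansion is a Taylor series. The
remainder is never differentiated, and the circle is cut into only two arcs.

Several ingredients are borrowed. Lemma~\ref{mellin} is Meinardus' argument (see
\cite[Ch.~6]{A}), and (\ref{factor}) is a form of Lemma~3 of \cite{GSE}.
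Approximate saddle points go back to \cite{M} and are also used in
\cite{BD,OY}; in particular, \cite{OY} applies Newton's method to a function
formed from the residues. Treating dependent small quantities as independent
variables is a classical device \cite[Ch.~2]{dB}, as is dominated convergence in
Laplace's method. Explicit exponents for special configurations of poles are
given in \cite{G,BBBF,BFH}, the last two of which use Lagrange inversion. We have
not seen the monotonicity step, or the general formula (\ref{closed}), in earlier
work.

\section{Proofs}

Conditions $(I)$--$(III)$ are in force throughout. Powers and logarithms of
numbers in the right half-plane take their principal values.

\subsection{Asymptotics of the generating functions}

Expanding the logarithm of each factor, we write $\F=e^L$, where
\begin{equation}\label{L}
L(\tau)=\sum_{j\ge1}\xi_j\sum_{k\ge1}b_ke^{-jk\tau}.
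\end{equation}
Here $\xi_j=1/j$ for $i=1$ and $\xi_j=(-1)^{j-1}/j$ for $i=2$, while for $i=3$
the only nonzero coefficient is $\xi_1=1$. In each case
$\sum_j\xi_jj^{-s}=Z(s)$, with absolute convergence for $\sigma>0$.

\begin{lemma}\label{mellin}
As $\tau\to0$, uniformly in the sector $|\arg\tau|\le\pi/4$,
$$L(\tau)=\sum_{l=1}^rh_l\tau^{-\rho_l}+h_0-\kappa\log\tau+o(1).$$
\end{lemma}

\proof Choose $v>\rho$ at which the series $D$ converges. We have
$$e^{-w}=\frac1{2\pi\I}\int_{v-\I\infty}^{v+\I\infty}\Gamma(s)w^{-s}ds,
\qquad \Re w>0.$$
In the sector, $|\tau^{-s}|\le|\tau|^{-\sigma}e^{\pi|t|/4}$. For
$-C_0/2\le\sigma\le v$ and $|t|\ge1$, Stirling's formula gives
$\Gamma(s)=O(|t|^{v}e^{-\pi|t|/2})$, while $Z$ and $D$ grow at most
polynomially, by the standard bound for $\zeta$ and by $(II)$. We may therefore
substitute in (\ref{L}), interchange the sums with the integral to get
$$L(\tau)=\frac1{2\pi\I}\int_{v-\I\infty}^{v+\I\infty}
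\Gamma(s)Z(s)D(s)\tau^{-s}ds,$$
and move the line of integration to $\sigma=-C_0/2$. The integral over the new
line is $O(|\tau|^{C_0/2})$.

The only poles crossed are at $\rho_1,\dots,\rho_r$ and possibly $0$. The residue
at $\rho_l$ is $h_l\tau^{-\rho_l}$. Near $s=0$ the product $\Gamma(s)Z(s)$ equals
$s^{-2}+O(1)$, $s^{-1}\log2+O(1)$ and $s^{-1}+O(1)$ for $i=1,2,3$ respectively.
Hence the residue at $0$ is $h_0-\kappa\log\tau$. \qed

Lemma~\ref{mellin} uses only $(I)$ and $(II)$, so its case $i=3$ is available for
all three models. That case closes the gap between the sector and the range
covered by $(III)$.

\begin{lemma}\label{decay}
For all sufficiently small $\delta>0$,
$$|\F(\delta+\I\theta)|\le\delta^{1+\rho/2+\epsilon}\,\F(\delta),
\qquad\delta\le|\theta|\le\pi.$$
\end{lemma}

\proof We first check that
\begin{equation}\label{factor}
L(\delta)-\Re L(\delta+\I\theta)\ge V(\delta,\theta)/\M .
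\end{equation}
For $i=1,3$ the left side is
$\sum_j\xi_jV(j\delta,j\theta)\ge V(\delta,\theta)$, and $\M\ge1$. For $i=2$,
with $x=e^{-k\delta}<1$,
$$\frac{|1+xe^{-\I k\theta}|^2}{(1+x)^2}
=1-\frac{2x(1-\cos k\theta)}{(1+x)^2}
\le\exp\Big(-\frac x2(1-\cos k\theta)\Big).$$
Raising this to the power $b_k/2$ and multiplying over $k$ gives (\ref{factor}).

By (\ref{factor}), $(III)$ and the evenness of $V$ in $\theta$, it remains to prove
(\ref{III}) for $\delta\le\theta\le2\pi\sqrt\delta$. Every term of $V$ is a
nonincreasing function of $\delta$. Hence, by Lemma~\ref{mellin}, as $\theta\to0$,
\begin{align*}
V(\delta,\theta)\ge V(\theta,\theta)
&=L^{(3)}(\theta)-\Re L^{(3)}(\theta+\I\theta)\\
&=\Big(A_r\Gamma(\rho)\big(1-\Re(1+\I)^{-\rho}\big)+o(1)\Big)\theta^{-\rho}.
\end{align*}
The constant is positive because $|1+\I|>1$. So
$V(\delta,\theta)\ge c\,\delta^{-\rho/2}$ on this range, for some $c>0$, and
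(\ref{III}) follows for small $\delta$. \qed

\subsection{Choice and asymptotics of $\delta_n$}

Put
$$\Phi_n(\delta)=n\delta+\sum_{l=1}^rh_l\delta^{-\rho_l},$$
and let $\delta_n$ be the positive root of $\Phi_n'(\delta)=0$, that is, of
\begin{equation}\label{saddle}
n=\sum_{l=1}^r\rho_lh_l\,\delta^{-\rho_l-1}.
\end{equation}
There is exactly one such root, since the right side decreases from $\infty$
to~$0$. For $m=(m_1,\dots,m_{r-1})\in\BZ_+^{r-1}$ and $1\le l<r$ we write
$$\lambda(m)=\sum_{k=1}^{r-1}m_k(\rho-\rho_k),\qquad
\gamma_l=\rho_lh_la^{-\rho_l-1}.$$

\begin{proposition}\label{expansion}
Let $N=n^{1/(\rho+1)}$. As $n\to\infty$ we have $\delta_n\sim a/N$ and
$$\Phi_n(\delta_n)=\sum_{l=1}^rP_lN^{\rho_l}
+\sum_{l=1}^rh_l\sum_{s:\lambda_s\le\rho_l}K_{s,l}N^{\rho_l-\lambda_s}+o(1),$$
where the $P_l$ are given by (\ref{HP}) and the $K_{s,l}$ do not depend on $n$.
\end{proposition}

\proof The substitution $\delta=ay/N$ turns (\ref{saddle}) into
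\begin{equation}\label{scaled}
y^{-\rho-1}+\sum_{l=1}^{r-1}x_l\,y^{-\rho_l-1}=1,
\end{equation}
where $x_l=x_l(n)=\gamma_lN^{\rho_l-\rho}\to0$. Regard $x_1,\dots,x_{r-1}$ as
independent variables. At $x=0$, equation (\ref{scaled}) has the simple root
$y=1$. By the implicit function theorem it has a real analytic solution $y(x)$
near $x=0$, with $y(0)=1$. (If $r=1$, then simply $y=1$.) By the uniqueness of
$\delta_n$, for large $n$,
$$\delta_n=a\,y(x(n))/N\sim a/N .$$
Eliminating $n\delta_n$ by means of (\ref{saddle}), we get
$$\Phi_n(\delta_n)=\sum_{l=1}^r(1+\rho_l)h_l\delta_n^{-\rho_l}
=\sum_{l=1}^rP_lN^{\rho_l}\,y(x(n))^{-\rho_l}.$$

Let $\sum_mg_{l,m}x^m$ be the Taylor series of $y(x)^{-\rho_l}$, so that
$g_{l,0}=1$. At $x=x(n)$ the monomial $x^m$ equals $\gamma^mN^{-\lambda(m)}$,
where $\gamma^m=\prod_k\gamma_k^{m_k}$. Taylor's formula, taken to a degree
larger than $\rho/(\rho-\rho_{r-1})$, therefore gives
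$$N^{\rho_l}y(x(n))^{-\rho_l}
=N^{\rho_l}+\sum_{m:\,0<\lambda(m)\le\rho_l}
g_{l,m}\gamma^mN^{\rho_l-\lambda(m)}+o(1).$$
Each $\lambda(m)$ in this finite sum belongs to $\Upsilon_r$. The proposition
follows, with
$K_{s,l}=(P_l/h_l)\sum_{m:\lambda(m)=\lambda_s}g_{l,m}\gamma^m$. \qed

The following supplement is not needed for the proof of Theorem~\ref{main}.

\medskip
\noindent{\bf Corollary.} {\it Put $|m|=\sum_lm_l$ and
$\omega_m=(\rho-\lambda(m))/(\rho+1)$. The exponent in (\ref{asy}) may be
replaced by $h_0+\sum_{m:\,\omega_m\ge0}E_mn^{\omega_m}$, where}
\begin{equation}\label{closed}
E_m=-\frac a{\rho+1}\,
\frac{\Gamma(\omega_m+|m|-1)}{\Gamma(\omega_m+1)}
\prod_{l=1}^{r-1}\frac{(-\gamma_l)^{m_l}}{m_l!}.
\end{equation}

\proof By Proposition~\ref{expansion} the exponent is
$h_0+\Phi_n(\delta_n)+o(1)$. By the definition of $\Phi_n$, we have
$\Phi_n(\delta_n)=aN^\rho W(x(n))$, where
$$W(x)=y+\frac{y^{-\rho}}\rho+\sum_{l=1}^{r-1}\frac{x_ly^{-\rho_l}}{\rho_l},
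\qquad y=y(x).$$
Taylor's formula gives the stated form with $E_m=a\gamma^m[x^m]W$, where $[x^m]$
extracts the coefficient of $x^m$. For $m=0$ the value $W(0)=1+1/\rho$ agrees with
(\ref{closed}).

Now let $\omega_m\ge0$ and $m_l\ge1$. Put $w=y^{-\rho-1}$,
$\nu=\rho_l/(\rho+1)$ and $\beta_k=(\rho_k+1)/(\rho+1)$. Equation (\ref{scaled})
says that the expression defining $W$ is stationary in $y$, so
$\partial W/\partial x_l=w^\nu/\rho_l$. It also reads $w=1+\varphi(w)$, with
$\varphi(w)=-\sum_kx_kw^{\beta_k}$.

Lagrange's theorem \cite[\S7.32]{WW} states that if $g$ and $\varphi$ are analytic
at $1$, then for small $\eta$ the root of $w=1+\eta\varphi(w)$ near $1$ satisfies
$$g(w)=g(1)+\sum_{j\ge1}\frac{\eta^j}{j!}\,\big(g'\varphi^j\big)^{(j-1)}(1).$$
Take $g(w)=w^\nu$, and let $p$ be $m$ with its $l$-th entry lowered by one. The
multinomial theorem gives, the case $p=0$ included,
$$[x^p]\,w^\nu=\frac{(-1)^{|p|}\,\nu\,\Gamma(\mu)}
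{\Gamma(\mu-|p|+1)\prod_kp_k!},\qquad
\mu=\nu+\sum_kp_k\beta_k=\omega_m+|m|-1.$$
Dividing by $m_l\rho_l$ yields $[x^m]W$, and (\ref{closed}) follows. \qed

For $r=1$ only $E_0=(1+1/\rho)a$ occurs, and we recover the formulae of
\cite{M,GSE}. The terms with $|m|=1$ are $h_la^{-\rho_l}n^{\rho_l/(\rho+1)}$,
$1\le l<r$, and there are no further terms if $\rho>2\rho_{r-1}$. For $r\ge2$ the
second largest power of $n$ thus always has a positive coefficient. This confirms
the conclusion of \cite{GS} that the rightmost pole determines the asymptotics of
$\log c_n$ but not those of $c_n$.

\subsection{The local limit theorem and the end of the proof}

We take $\delta=\delta_n$ in (\ref{rep}) and evaluate the factors.

$(i)$ Since $\delta_n\to0$, Lemma~\ref{mellin} gives
\begin{equation}\label{first}
e^{n\delta_n}\F(\delta_n)\sim\delta_n^{-\kappa}
\exp\big(h_0+\Phi_n(\delta_n)\big).
\end{equation}

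$(ii)$ The remaining factor is given by the next theorem.

\begin{theorem}[Local limit theorem]\label{llt}
With $B=\rho(\rho+1)h_r$,
$$p_n(\delta_n)\sim\frac{\delta_n^{1+\rho/2}}{\sqrt{2\pi B}},
\qquad n\to\infty.$$
\end{theorem}

\proof Write $\delta=\delta_n$, and let $\phi_n(\theta)$ be the integrand in
(\ref{rep}). By Lemma~\ref{decay}, the range $\delta\le|\theta|\le\pi$
contributes $o(\delta^{1+\rho/2})$ to $p_n(\delta)$.

On the remaining arc put $\theta=\delta u$, $|u|\le1$. The point $\delta(1+\I u)$
lies in the sector of Lemma~\ref{mellin}, and
$n\theta=u\sum_l\rho_lh_l\delta^{-\rho_l}$ by (\ref{saddle}). Hence, uniformly in
$|u|\le1$,
\begin{equation}\label{phi}
\phi_n(\delta u)=(1+o(1))\,(1+\I u)^{-\kappa}
\exp\Big(\sum_{l=1}^rh_l\delta^{-\rho_l}q_l(u)\Big),
\end{equation}
where
\begin{equation}\label{q}
q_l(u)=(1+\I u)^{-\rho_l}-1+\I\rho_lu
=-\tfrac12\rho_l(\rho_l+1)u^2+O(|u|^3).
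\end{equation}
Since $x\mapsto(1+x)^{-\rho_l/2}$ is convex on $[0,1]$, we also have
\begin{equation}\label{req}
\Re q_l(u)\le(1+u^2)^{-\rho_l/2}-1\le-(1-2^{-\rho_l/2})u^2\le0,
\qquad|u|\le1.
\end{equation}

Now put $u=\delta^{\rho/2}v$. For fixed $v$, (\ref{phi}) and (\ref{q}) show that
$\phi_n(\delta^{1+\rho/2}v)\to e^{-Bv^2/2}$, because the terms with $l<r$ are
$O(\delta^{\rho-\rho_l})$. By (\ref{phi}) and (\ref{req}), there is a constant $C$
such that for all large $n$,
$$|\phi_n(\delta^{1+\rho/2}v)|\le C\exp\big(-h_r(1-2^{-\rho/2})v^2\big),
\qquad|v|\le\delta^{-\rho/2}.$$
Dominated convergence gives
$$\frac{\delta^{-1-\rho/2}}{2\pi}\int_{-\delta}^{\delta}\phi_n(\theta)\,d\theta
\longrightarrow\frac1{2\pi}\int_{-\infty}^{\infty}e^{-Bv^2/2}dv
=\frac1{\sqrt{2\pi B}},$$
which proves the theorem. \qed

Multiplying (\ref{first}) by the estimate of Theorem~\ref{llt}, we obtain
$$c_n\sim\frac{\delta_n^{1+\rho/2-\kappa}}{\sqrt{2\pi B}}\,
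\exp\big(h_0+\Phi_n(\delta_n)\big).$$
Since $\delta_n\sim an^{-1/(\rho+1)}$ and $B=(\rho+1)a^{\rho+1}$, the first factor
is asymptotic to $Hn^{-(2+\rho-2\kappa)/(2\rho+2)}$. By
Proposition~\ref{expansion}, the exponent differs by $o(1)$ from that in
(\ref{asy}), where $P_0=h_0$ and the inner sum with $l=0$ is empty. This proves
Theorem~\ref{main}. \qed

\end{document}
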